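\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz,hyperref}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the size and number of sum-free subsets of\\ symmetric convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosal and Tsarev conjectured that a sum-free subset of a convex body symmetric about the origin has at most half of its volume. We prove this for every such body in the plane. We then solve the Cameron--Erd\H{o}s problem for the lattice points in its dilates: unless the body is a parallelogram, we determine the largest sum-free subsets exactly and count all sum-free subsets with an exponentially small relative error.
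\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group is \emph{sum-free} if the sum of two of its elements, equal or not, never lies in $S$. Given a finite set $R$, we write $M(R)$ for the largest size of a sum-free subset of $R$, and $\SF(R)$ for the number of its sum-free subsets. Passing to subsets shows that $\SF(R)\geq 2^{M(R)}$.

\subsection{Intervals and grids}

For $R=[n]$ we have $M(R)=\lceil n/2\rceil$. Cameron and Erd\H{o}s \cite{CE} predicted that the trivial lower bound on $\SF([n])$ is sharp up to a constant factor, and Green \cite{Gr04} and Sapozhenko \cite{Sap} independently confirmed this.

In two dimensions, Elsholtz and Rackham \cite{ER} proved that $M([n]^2)=0.6n^2+O(n)$. Liu, Wang, Wilkes and Yang \cite{LWWY} added a stability theorem, and Ghosal \cite{Gh} showed that $\SF([n]^2)=2^{0.6n^2+O(n)}$. The extremal density of $[n]^d$ is now known for every $d$, through the work of Lepsveridze and Sun \cite{LS} and of Keevash and Lim \cite{KL}. These proofs are tailored to the cube. We shall be concerned with regions of arbitrary convex shape.

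\subsection{Symmetric regions}

By a \emph{symmetric body} we mean a compact convex set $K\subset\R^d$ with non-empty interior and $K=-K$. The sum-free set $\{x\in[-1,1]^d:|x_1|>1/2\}$ fills half of the cube. Ghosal and Tsarev proposed that no symmetric body does better.

\begin{conj}[{\cite[Conjecture 1.2]{GT}}]\label{conj}
A measurable sum-free subset of a symmetric body $K\subset\R^d$ has at most half the volume of $K$.
\end{conj}

\noindent They proved the conjecture for cubes. For Euclidean balls of large dimension they obtained the bound $1/2+e^{-cd}$, and they left the conjecture open even for the disc. Our first theorem settles the planar case.

\begin{theorem}\label{thm:cont}
Let $K\subset\R^2$ be a symmetric body and let $A\subseteq K$ be measurable and sum-free. Then $\area(A)\leq\frac12\area(K)$. A set attaining this bound exists if and only if $K$ is a parallelogram.
\end{theorem}

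For the discrete problem, fix a symmetric body $K\subset\R^2$ and put
\[
K_n=nK\cap\Z^2,\qquad N=|K_n|=\area(K)n^2+O(n).
\]
Implicit constants may depend on $K$. The lattice has large sum-free sets with no continuous counterpart.

\begin{definition}
The three \emph{odd classes} $O_1,O_2,O_3$ consist of the points $(x_1,x_2)\in\Z^2$ for which $x_1$, $x_2$ and $x_1+x_2$, respectively, is odd.
\end{definition}

\noindent Each odd class is sum-free and contains $N/2+O(n)$ points of $K_n$. This density cannot be improved for any $K$.

\begin{theorem}\label{thm:density}
For every symmetric body $K\subset\R^2$,
\[
M(K_n)=\left(\tfrac12+o(1)\right)N\qquad\text{and}\qquad \SF(K_n)=2^{(1/2+o(1))N}.
\]
\end{theorem}

With one exception, up to linear equivalence, both quantities can be determined far more precisely.

\begin{theorem}\label{thm:main}
Let $K\subset\R^2$ be a symmetric body which is not a parallelogram. There is $c=c(K)>0$ such that the following hold for all large $n$.
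\begin{enumerate}[label=(\roman*)]
\item Every sum-free subset of $K_n$ with at least $(\frac12-c)N$ elements lies in an odd class. In particular, $M(K_n)=\max_i|O_i\cap K_n|$.
\item $\displaystyle \SF(K_n)=\sum_{i=1}^3 2^{|O_i\cap K_n|}+O\bigl(2^{(1/2-c)N}\bigr)$.
\end{enumerate}
\end{theorem}

\noindent Thus $\SF(K_n)\leq(3+o(1))2^{M(K_n)}$, which is the Cameron--Erd\H{o}s conjecture for $K_n$ in its constant-factor form. The exception is necessary. In any parallelogram, the two outer strips described above violate (i). For $K=[-1,1]^2$ and odd $n$ they contain as many points as the largest odd class, so (ii) fails as well.

\subsection{Higher dimensions}

Theorem \ref{thm:cont} has the following consequence.

\begin{corollary}\label{cor}
If $A\subset\R^2$ is a sum-free Borel set, then $\mu(A)\leq1/2$ for every probability measure $\mu$ on $\R^2$ with an even log-concave density. Hence Conjecture \ref{conj} holds, in every dimension, for sets of the form $K\cap\pi^{-1}(A)$ with $\pi:\R^d\to\R^2$ linear and surjective.
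\end{corollary}

\noindent We have not proved Conjecture \ref{conj} in full for any $d\geq3$. Two steps of our argument are specific to the plane. These are the area-preserving pairing of Lemma \ref{lem:chords}, and the use of the one-dimensional Brunn--Minkowski inequality on the faces of a body in Lemma \ref{lem:edge}.

\subsection{Proof strategy and organisation}

A sum-free set $A$ cannot contain two points whose difference lies in the closure of $A\cup-A$, apart from boundary effects. We therefore try to match the points of $K$ in pairs with such differences. The obstacle is that we know nothing about where $A$ is.

In Section \ref{sec:density} we get round this by passing to a symmetric body $L\subseteq K$ on which the excess of $A$ over density $1/2$ is largest. This forces $A\cup-A$ to come arbitrarily close to every extreme point of $L$, and its closure to cover half of every edge. We then write the points of $L$ as $a+b$ with $a,b\in\frac12\partial L$, and pair $a+b$ with $a-b$. The pairing preserves area, and its differences $2b$ lie on $\partial L$. Section \ref{sec:equality} treats the case of equality. In Section \ref{sec:count} we deduce stability in the lattice and count.

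Elsholtz and Rackham \cite{ER} already exploit points on the convex hull of a sum-free set, and Ghosal and Tsarev \cite{GT} apply the Brunn--Minkowski inequality to a difference set. The passage from stability to counting, by containers and the removal lemma, follows the scheme of \cite{Gr04,GR} and \cite[Section 2]{Gh}.

\section{The extremal density}\label{sec:density}

From now on all bodies are planar. An \emph{edge} of a body is a maximal non-degenerate segment in its boundary. There are countably many edges, and a boundary point is either extreme or interior to exactly one edge. We write $\lambda$ for one-dimensional Lebesgue measure.

\subsection{Profiles}

The following notion covers both measurable sum-free sets and limits of sum-free sets of lattice points.

\begin{definition}
A \emph{profile} on $K$ consists of a Borel function $\phi:\R^2\to[0,1]$ and a closed set $E=-E\subseteq K$, such that $\phi$ vanishes outside $E$ and
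\begin{equation}\label{eq:profile}
\phi(x)+\phi(y)\leq1\qquad\text{whenever }x-y\in E.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:normalise}
Let $\psi:\R^2\to[0,1]$ be measurable, and suppose that the support $E_0$ of the measure $\psi\,dx$ lies in $K$. Suppose also that, for each $e\in E_0$, we have $\psi(x)+\psi(x+e)\leq1$ for almost every $x$. Then there is a profile $(\phi,E)$ on $K$ with $\phi=\psi$ almost everywhere.
\end{lemma}

\begin{proof}
Take $E=E_0\cup-E_0$. Let $\phi(x)$ be the lower limit, as $\rho\to0$, of the average of $\psi$ over the disc of radius $\rho$ about $x$. Then $\phi$ is Borel, vanishes off $E$, and equals $\psi$ almost everywhere by Lebesgue's differentiation theorem. If $x-y\in E$, the averages about $x$ and $y$ sum to at most $1$ for every $\rho$, which gives \eqref{eq:profile}.
\end{proof}

The goal of this section is the following bound.

\begin{prop}\label{prop:bound}
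Every profile $(\phi,E)$ on $K$ satisfies $\int_L\phi\leq\frac12\area(L)$ for every symmetric body $L\subseteq K$.
\end{prop}

\subsection{An area-preserving pairing}

Let $L$ be a symmetric body and let $\Gamma=\frac12\partial L$. The unit tangent $\tau(a)$ to $\Gamma$ exists at almost every $a\in\Gamma$. With $da$ and $db$ denoting arc length, define a measure on $\Gamma\times\Gamma$ by
\[
dm=|\det(\tau(a),\tau(b))|\,da\,db.
\]

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[very thick] (0,0) circle (2);
\draw[teal!70!black,thick] (0,0) circle (1);
\draw[orange!80!black,thick] (0.766,1.327)--(-1.113,0.643);
\draw[orange!80!black,thick,dashed] (0,0)--(1.879,0.684);
\foreach \p/\pos/\txt in {{(-0.174,0.985)}/above/{a},{(0.940,0.342)}/below right/{b},{(0.766,1.327)}/above/{a+b},{(-1.113,0.643)}/left/{a-b},{(1.879,0.684)}/right/{2b},{(0,0)}/below/{0}}
{\fill \p circle (0.035); \node[\pos] at \p {$\txt$};}
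\node at (0,-1.2) {$\Gamma$};
\node at (1.7,-1.55) {$L$};
\end{tikzpicture}
\caption{The paired points $a+b$ and $a-b$ differ by the boundary point $2b$.}
\end{figure}

The next lemma is an elementary piece of integral geometry.

\begin{lemma}\label{lem:chords}
Almost every $x\in L$ has exactly two representations $x=a+b$ with $(a,b)\in\Gamma\times\Gamma$, and they differ by swapping $a$ and $b$. For almost every $x$, both representations avoid any given $m$-null set. Moreover, for every bounded Borel function $g$,
\begin{equation}\label{eq:chords}
\int g(a+b)\,dm=\int g(a-b)\,dm=2\int_Lg.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\neq0$ be an interior point of $L$ which is not parallel to an edge. Representations $x=a+b$ correspond to chords $[-b,a]$ of $\frac12L$ that are translates of $[0,x]$. The length of a chord parallel to $x$ is a continuous concave function of its offset. It vanishes at the two supporting lines, and it exceeds the length of $x$ on the line through the origin. It therefore equals the length of $x$ exactly twice. Since $x\notin\partial L$, we have $a\neq b$, so the two representations are $(a,b)$ and $(b,a)$.

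The map $(a,b)\mapsto a+b$ takes values in $L$, is Lipschitz in the arc length parameters, and has Jacobian $|\det(\tau(a),\tau(b))|$. The area formula gives
\[
\int h\,dm=\int_L\ \sum_{a+b=x}h(a,b)\,dx
\]
for Borel $h\geq0$. This proves the assertion about null sets and the formula for $g(a+b)$. The formula for $g(a-b)$ follows because $b\mapsto-b$ preserves $m$.
\end{proof}

To use the pairing, we need enough of $\partial L$ to lie in $E$.

\begin{definition}
Given a profile $(\phi,E)$, a symmetric body $L$ is \emph{saturated} if all its extreme points lie in $E$, and $E$ covers at least half the length of each of its edges.
\end{definition}

Along an edge, the pairing is replaced by the Brunn--Minkowski inequality on the line, which we use in the following form \cite{HM}. If $X,Y\subset\R$ are non-empty bounded measurable sets and $X+Y$ lies in a measurable set $J$, then $\lambda(X)+\lambda(Y)\leq\lambda(J)$. If equality holds and $X,Y$ have positive measure, then each of them is an interval with a null set removed.

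Let $F=[v,w]$ be an edge of $L$ and let $a\in\Gamma$. Put $f=w-v$ and $b(s)=\frac12(v+sf)$. For $0<t<1$, define
\begin{equation}\label{eq:XY}
\begin{aligned}
G&=\{s\in[0,1]:v+sf\notin E\},\\
X_t&=\{s\in[0,1]:\phi(a+b(s))>t\},\\
Y_t&=\{s\in[0,1]:\phi(a-b(s))>1-t\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:edge}
We have $X_t+Y_t\subseteq2G$, where $2G=\{2s:s\in G\}$. If $L$ is saturated, then $\lambda(X_t)+\lambda(Y_t)\leq1$ for every $t$, and consequently
\[
\int_0^1\bigl(\phi(a+b(s))+\phi(a-b(s))\bigr)\,ds\leq1.
\]
\end{lemma}

\begin{proof}
If $s\in X_t$ and $s'\in Y_t$, then \eqref{eq:profile} shows that
\[
(a+b(s))-(a-b(s'))=v+\tfrac{s+s'}2f
\]
is not in $E$. This is the first claim. The second is trivial if $X_t$ or $Y_t$ is empty. Otherwise $\lambda(X_t)+\lambda(Y_t)\leq2\lambda(G)\leq1$. Integrating over $t$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:saturated}
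If $L$ is saturated, then $\int_L\phi\leq\frac12\area(L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:chords},
\begin{equation}\label{eq:key}
4\int_L\left(\phi-\tfrac12\right)=\int\bigl(\phi(a+b)+\phi(a-b)-1\bigr)\,dm.
\end{equation}
Fix $a$ and integrate over $b$. When $2b$ is an extreme point of $L$, the integrand is at most $0$ by \eqref{eq:profile}. As $2b$ runs along an edge, the weight $|\det(\tau(a),\tau(b))|$ is constant, so that edge contributes at most $0$ by Lemma \ref{lem:edge}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bound}}

For a compact convex set $L=-L\subseteq K$, let $\Phi(L)=\int_L(\phi-\frac12)$. This functional is continuous in the Hausdorff metric, so it attains its maximum by Blaschke's selection theorem.

\begin{lemma}\label{lem:maximiser}
If $L$ maximises $\Phi$ and has non-empty interior, then $L$ is saturated.
\end{lemma}

\begin{proof}
Suppose that an extreme point $v$ is not in $E$. Choose a small open disc $U$ about $v$ which misses $E$, and let $L'=\conv(L\setminus(U\cup-U))$. This is a compact, convex, symmetric subset of $L$, and it omits $v$ because $v$ is extreme. So $L\setminus L'$ has positive area. As $\phi$ vanishes on $L\setminus L'$, we get $\Phi(L')>\Phi(L)$, a contradiction.

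Now let $F$ be an edge. Choose a linear functional $\ell$ with $\max_L\ell=1$ and $\ell=1$ on $F$, and put $F_s=L\cap\{\ell=s\}$. Compare $L$ with $L\cap\{|\ell|\leq1-\delta\}$. Maximality shows that $\phi$ has average at least $1/2$ on the part removed, so $E$ covers at least half of that part. By symmetry, $E$ covers at least half of $L\cap\{\ell>1-\delta\}$. Hence there are values of $s<1$, arbitrarily close to $1$, for which
\[
\lambda(E\cap F_s)\geq\tfrac12\lambda(F_s)\geq\tfrac12\lambda(F).
\]
The second inequality holds because $\lambda(F_s)$ is even and concave in $s$. Since $E\cap L$ is compact, any neighbourhood of $E\cap F$ in the line $\{\ell=1\}$ contains the orthogonal projection of $E\cap F_s$ once $s$ is close to $1$. It follows that $\lambda(E\cap F)\geq\frac12\lambda(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
If the maximum of $\Phi$ were positive, a maximiser would have non-empty interior. It would be saturated by Lemma \ref{lem:maximiser}, contrary to Lemma \ref{lem:saturated}.
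\end{proof}

\section{The case of equality}\label{sec:equality}

In this section we show that only parallelograms carry non-constant extremal profiles.

\begin{prop}\label{prop:equality}
Suppose that $K$ is not a parallelogram, and that $(\phi,E)$ is a profile on $K$ with $\int\phi=\frac12\area(K)$. Then $\phi=1/2$ almost everywhere on $K$.
\end{prop}

If $0\in E$, then \eqref{eq:profile} gives $\phi\leq1/2$ everywhere and there is nothing more to prove. So assume that $E$ misses an open disc $D$ about the origin. We shall derive a contradiction.

By Proposition \ref{prop:bound}, the body $K$ maximises $\Phi$, so it is saturated. Take $L=K$ and $\Gamma=\frac12\partial K$. Both sides of \eqref{eq:key} vanish, so each estimate in the proof of Lemma \ref{lem:saturated} is an equality for almost every $a$. We distinguish two cases, according to whether $E$ contains the whole of $\partial K$.

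\subsection{An edge with a gap}

Suppose first that $\partial K\not\subseteq E$. As $K$ is saturated, some edge $F=[v,w]$ is not contained in $E$. We keep the notation \eqref{eq:XY}, so that $G$ is a non-empty open subset of $(0,1)$ with $\lambda(G)\leq1/2$.

\begin{lemma}\label{lem:gap}
The set $E$ contains $sf$ for all $s\in[\frac14,\frac12]$.
\end{lemma}

\begin{proof}
At a point $a\in\Gamma$ outside $\pm\frac12F$, the tangent is not parallel to $f$. For almost every such $a$, equality therefore holds in Lemma \ref{lem:edge}, and so
\begin{equation}\label{eq:tight}
\lambda(X_t)+\lambda(Y_t)=1
\end{equation}
for almost every $t$. We may choose such an $a$ arbitrarily close to $-v/2$. Fix a corresponding $t$ and write $X=X_t$, $Y=Y_t$. With $\eta=a+v/2$, we have
\[
a+b(s)=\tfrac s2f+\eta,\qquad a-b(s)=-\left(v+\tfrac s2f\right)+\eta.
\]
Since $E$ misses $D$, the set $X$ misses an initial segment of $[0,1]$ when $\eta$ is small. Since $E$ is closed and symmetric, $Y$ misses any prescribed compact subset of $2G$ when $\eta$ is small enough.

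Swapping $v$ and $w$ if necessary, assume that $G$ meets $(0,\frac12)$. Then $X$ and $Y$ both have measure less than $1$, so by \eqref{eq:tight} both have positive measure. We also know that $X+Y\subseteq2G$ and $\lambda(2G)\leq1$. Thus equality holds in the Brunn--Minkowski inequality, and $X$ and $Y$ agree with intervals $(x_0,x_1)$ and $(y_0,y_1)$ up to null sets. The open set $2G$ contains the interval $(x_0+y_0,x_1+y_1)$, which has length $1$, so it equals this interval. In particular, $G=(\gamma,\gamma+\frac12)$ for some $\gamma$.

Swapping $v$ and $w$ again if necessary, we may assume that $\gamma\leq1/4$. Then $G$ meets $(0,\frac12)$, so the previous paragraph applies and gives
\[
x_0+y_0=2\gamma,\qquad x_1+y_1=2\gamma+1.
\]
Let $0<\eps<1/4$, and take $\eta$ so small that $Y$ misses $[2\gamma+\eps,1-\eps]$. As $y_0\leq2\gamma$, this forces $y_1\leq2\gamma+\eps$. Therefore $x_1\geq1-\eps$, while $x_0\leq2\gamma\leq1/2$. So $\frac s2f+\eta\in E$ for almost every $s\in[\frac12,1-\eps]$. Let $\eta$ and $\eps$ tend to zero, and recall that $E$ is closed.
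\end{proof}

Measure lengths in direction $f$ so that $f$ has length $1$. On a segment parallel to $f$ whose length lies in $[\frac12,1]$, translation pairs the two halves, and the difference is in $E$ by Lemma \ref{lem:gap}. So $\phi$ has average at most $1/2$ on such a segment. By subdividing, the same holds on every segment parallel to $f$ of length at least $1/2$.

The length of a chord of $K$ parallel to $f$ is an even concave function of its offset, equal to $1$ at $\pm F$. Hence all these chords have length at least $1$, and $\phi$ has average at most $1/2$ on each. The central chord is longer than $1$, since otherwise $K$ would be the parallelogram $\conv(F\cup-F)$. From any chord close to the central one, we can thus remove a short segment inside $D$ and leave two segments of length at least $1/2$. On such a chord the average of $\phi$ is strictly less than $1/2$. This contradicts $\int\phi=\frac12\area(K)$.

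\subsection{A boundary without gaps}

Suppose now that $\partial K\subseteq E$. Then the integrand on the right of \eqref{eq:key} is nowhere positive, so $m$-almost every pair $(a,b)$ is \emph{tight}, meaning that
\[
\phi(a+b)+\phi(a-b)=1.
\]
Call a tight pair $(a,b)$ \emph{good} if, whenever $b$ is interior to an edge of $\Gamma$, the pair $(a,b')$ is tight for almost every $b'$ on that edge. The weight defining $m$ is constant along edges, so $m$-almost every pair is good by Fubini's theorem. By Lemma \ref{lem:chords}, both representations of almost every point of $K$ are good.

\begin{lemma}\label{lem:rim}
If $y\in\partial K$ is not the midpoint of an edge, then $\phi=1$ almost everywhere on some neighbourhood of $y$ in $K$.
\end{lemma}

\begin{proof}
Otherwise there are points $y_j=a_j+b_j\to y$ with $\phi(y_j)<1$, such that $(a_j,b_j)$ and $(b_j,a_j)$ are good. Pass to a subsequence with $a_j\to a$ and $b_j\to b$. By tightness, it suffices for a contradiction to show that $\phi(a_j-b_j)=0$ for large $j$. If $a=b$, this holds because $a_j-b_j\in D$.

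If $a\neq b$, then the boundary point $y$ is the midpoint of the distinct boundary points $2a$ and $2b$, so these lie on a common edge $F$. They are not both endpoints of $F$. By symmetry we may assume that $b$ is interior to $\frac12F$, and then so is $b_j$ for large $j$. As $(a_j,b_j)$ is good and $a_j$ is close to $a\in\frac12F$, there is $b'\in\frac12F$ such that $(a_j,b')$ is tight and $a_j-b'\in D$. Hence $\phi(a_j+b')=1$. Finally,
\[
(a_j+b')-(a_j-b_j)=b'+b_j\in F\subseteq E,
\]
so $\phi(a_j-b_j)=0$ by \eqref{eq:profile}.
\end{proof}

By Lemma \ref{lem:chords}, for almost every $e\in K$ there is a point $y$ with $y,y+e\in\partial K$. Discarding the values of $e$ on countably many curves, we may assume that neither point is the midpoint of an edge. The convex set $K\cap(K-e)$ contains $y$ and a neighbourhood of $-e/2$, so it meets every neighbourhood of $y$ in positive area. Lemma \ref{lem:rim} now provides a point $y'$ with $\phi(y')=\phi(y'+e)=1$, and thus $e\notin E$.

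It follows that $E$ has area zero and $\int\phi=0$. This contradiction completes the proof of Proposition \ref{prop:equality}. \qed

\subsection{Proof of Theorem \ref{thm:cont}}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
The function $e\mapsto\area(A\cap(A+e))$ is continuous and vanishes on $A$, so it vanishes on the closure of $A$. Hence Lemma \ref{lem:normalise} applies to $1_A$, and Proposition \ref{prop:bound} gives the bound. An indicator function never takes the value $1/2$, so Proposition \ref{prop:equality} rules out equality unless $K$ is a parallelogram. For a parallelogram, take a linear image of $\{x\in[-1,1]^2:|x_1|>1/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p$ be the density of $\mu$. For $t>0$, the set $\{p>t\}$ is either null or agrees with a symmetric body up to a null set. So
\[
\mu(A)=\int_0^\infty\area(A\cap\{p>t\})\,dt\leq\frac12\int_0^\infty\area(\{p>t\})\,dt=\frac12.
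\]
For the second assertion, the image under $\pi$ of the uniform measure on $K$ has an even density, which is log-concave by the Brunn--Minkowski inequality.
\end{proof}

\section{Counting sum-free sets of lattice points}\label{sec:count}

We repeatedly use the standard fact that a residue class modulo $2$ has $\frac14\area(Q)+O(n)$ points in a convex set $Q$ of diameter $O(n)$.

\subsection{Limits of sum-free sets}

Let $S_n\subseteq K_n$ be sum-free, with $n$ tending to infinity along some sequence. For $r\in(\Z/2\Z)^2$, place a mass $4n^{-2}$ at $x/n$ for each $x\in S_n$ with $x\equiv r\pmod 2$. After passing to a subsequence, these four measures converge weakly. The limits are supported in $K$ and have densities $\phi_r$ with values in $[0,1]$, because the corresponding measures for a whole residue class tend to Lebesgue measure. Let $E_r$ be the support of $\phi_r\,dx$, and put $\psi=\frac14\sum_r\phi_r$. Then $|S_n|/n^2\to\int\psi$.

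\begin{lemma}\label{lem:limit}
For all $q,r\in(\Z/2\Z)^2$ and $e\in E_q$,
\begin{equation}\label{eq:classes}
\phi_r(x)+\phi_{r+q}(x+e)\leq1\qquad\text{for almost every }x.
\end{equation}
Consequently $\psi$ agrees almost everywhere with a profile on $K$.
\end{lemma}

\begin{proof}
Choose $a_n\in S_n$ with $a_n\equiv q$ and $a_n/n\to e$. The sets $S_n+a_n$ and $S_n$ are disjoint. Restricting both to the class $r+q$ and taking limits gives \eqref{eq:classes}. Now average over $r$ and apply Lemma \ref{lem:normalise}.
\end{proof}

Together with Proposition \ref{prop:bound} and the example of an odd class, this shows that
\begin{equation}\label{eq:M}
M(K_n)=\left(\tfrac12+o(1)\right)N.
\end{equation}

\subsection{Stability}

\begin{prop}\label{prop:stability}
Suppose that $K$ is not a parallelogram. For every $\gamma>0$ there is $\delta>0$ such that, for large $n$, every sum-free $S\subseteq K_n$ with $|S|\geq(\frac12-\delta)N$ satisfies $|S\setminus O_i|\leq\gamma N$ for some $i$.
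\end{prop}

\begin{proof}
If not, there is a sequence of sum-free sets $S=S_n$ of size $(\frac12+o(1))N$, each having more than $\gamma N$ points outside every odd class. Take limits as above. Proposition \ref{prop:equality} gives $\psi=1/2$, that is,
\begin{equation}\label{eq:two}
\sum_r\phi_r=2\qquad\text{almost everywhere on }K.
\end{equation}

We first show that each $\phi_r$ takes only the values $0$ and $1$, almost everywhere. Fix a small $\eps>0$ and let $n$ be large. Let $B=[-\eps n,\eps n]^2\cap\Z^2$ and $T=S\cap B$. Since $\psi=1/2$ on $K$, we have $|T|=(\frac12+o(1))|B|$.

For $a\in T$, the set $S+a$ is disjoint from $S$ and has $O(\eps N)$ points outside $K_n$. As $|S|=(\frac12+o(1))N$, it differs from $K_n\setminus S$ in $O(\eps N)$ points. Therefore
\[
|S\triangle(S+h)|=O(\eps N)\qquad\text{for all }h\in T-T.
\]
Let $u\in\Z^2$ satisfy $\|u\|_\infty\leq\eps n/10$. The sets $T$, $T+u$ and $T+2u$ lie in a box with at most $(1.21+o(1))|B|$ lattice points, so two of them intersect. Hence $u$ or $2u$ belongs to $T-T$, and in either case $|S\triangle(S+2u)|=O(\eps N)$.

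Summing over $u$, there are $O(\eps^3n^4)$ pairs $x\equiv y\equiv r$ with $x\in S$, $y\notin S$ and $\|x-y\|_\infty\leq\eps n/5$. In the limit this reads
\[
\iint_{\|x-y\|_\infty\leq\eps/5}\phi_r(x)\bigl(1-\phi_r(y)\bigr)\,dx\,dy=O(\eps^3).
\]
Divide by $\eps^2$ and let $\eps\to0$. We obtain $\int\phi_r(1-\phi_r)=0$, as claimed.

Next, let $Q=\{q:0\in E_q\}$. By \eqref{eq:classes},
\begin{equation}\label{eq:Q}
\phi_r+\phi_{r+q}\leq1\qquad\text{almost everywhere, for all $r$ and all $q\in Q$.}
\end{equation}
If $0\in Q$, then every $\phi_r$ vanishes. If $Q$ contains all three non-zero classes, then at most one $\phi_r$ is non-zero at almost every point. Both possibilities contradict \eqref{eq:two}. On the other hand, $\phi_q$ vanishes near the origin for $q\notin Q$, so \eqref{eq:two} gives $|Q|\geq2$. Thus $Q=\{q,q'\}$ for distinct non-zero classes $q$ and $q'$, and $\phi_q=\phi_{q'}=1$ almost everywhere on a disc $D$ about the origin. In particular, $D\subseteq E_q$.

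Comparing \eqref{eq:Q} with \eqref{eq:two}, we see that $\phi_{r+q}=1-\phi_r$ almost everywhere on $K$. So \eqref{eq:classes} and Fubini's theorem give $\phi_r(x)\leq\phi_r(y)$ for almost all $x,y\in K$ with $y-x\in D$. This condition on $x$ and $y$ is symmetric and the interior of $K$ is connected, so each $\phi_r$ is almost everywhere constant on $K$. Hence $\phi_q=\phi_{q'}=1$ on $K$ and the other two functions vanish. The union of the classes $q$ and $q'$ is an odd class, and $S_n$ has only $o(N)$ points outside it. This is a contradiction.
\end{proof}

A single point outside an odd class is already expensive.

\begin{lemma}\label{lem:pairs}
Let $n$ be large and let $a\in K_n\setminus O_i$ be non-zero. Then $O_i\cap K_n$ contains at least $N/20$ disjoint pairs of the form $\{x,x+a\}$.
\end{lemma}

\begin{proof}
The set $\frac12(nK-a)$ contains $N/8+O(n)$ points $x$ of $O_i$. For each of them, $x$ and $x+a$ lie in $nK$ by convexity and symmetry, and $x+a\in O_i$. These pairs are the edges of a disjoint union of paths, so at least half of them can be chosen disjoint.
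\end{proof}

\subsection{Containers}

We use two known results about a finite abelian group $H$, with $o(\cdot)$ referring to $|H|\to\infty$. Green and Ruzsa \cite[Proposition 2.1]{GR} construct a family of $2^{o(|H|)}$ subsets of $H$, each containing $o(|H|^2)$ solutions of $x+y=z$, such that every sum-free subset of $H$ lies in one of them. By Green's removal lemma \cite[Theorem 1.5]{Gr05}, a set with $o(|H|^2)$ solutions becomes sum-free after deleting $o(|H|)$ elements.

\begin{lemma}\label{lem:containers}
For every $\beta>0$ and all large $n$, there is a family $\mathcal C$ of at most $2^{\beta N}$ subsets of $K_n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each sum-free subset of $K_n$ lies in a member of $\mathcal C$.
\item Each member of $\mathcal C$ has the form $B\cup B'$, with $B$ sum-free and $|B'|\leq\beta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
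Choose an integer $k$ with $K\subseteq[-k/4,k/4]^2$, and let $H=(\Z/kn\Z)^2$. Then $|H|=O(N)$. The set $K_n$ injects into $H$, and three of its points satisfy $x+y=z$ in $H$ exactly when they do so in $\Z^2$. Apply the two results above and intersect with $K_n$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:density} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The first assertion is \eqref{eq:M}. For every $\beta>0$ and large $n$, Lemma \ref{lem:containers} gives
\[
2^{M(K_n)}\leq\SF(K_n)\leq2^{M(K_n)+2\beta N},
\]
which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta$ from Proposition \ref{prop:stability} with $\gamma=1/200$, and put
\[
c=\min(\delta/2,1/200),\qquad\beta=\min(\delta/4,1/200).
\]

For (i), let $S\subseteq K_n$ be sum-free with $|S|\geq(\frac12-c)N$. Then $|S\setminus O_i|\leq N/200$ for some $i$. If $S$ contains a point $a\notin O_i$, then $a\neq0$, and $S$ misses a point from each pair given by Lemma \ref{lem:pairs}. In that case
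\[
|S|\leq\frac N2-\frac N{20}+\frac N{200}+O(n)<\left(\tfrac12-c\right)N,
\]
which is false. Hence $S\subseteq O_i$.

For (ii), we bound the number of sum-free sets that lie in no odd class. Let $\mathcal C$ be given by Lemma \ref{lem:containers}. Call a container $B\cup B'$ \emph{small} if $|B|<(\frac12-\delta)N$, and \emph{large} otherwise. The small containers have at most
\[
2^{\beta N}\,2^{(1/2-\delta+\beta)N}\leq2^{(1/2-c)N}
\]
subsets in total.

By Proposition \ref{prop:stability}, a large container has at most $N/100$ points outside some $O_i$. Consider its sum-free subsets $S\not\subseteq O_i$. There are at most $2^{N/100}$ choices for $S\setminus O_i$. Given this choice, fix $a\in S\setminus O_i$. The set $S$ contains none of the pairs supplied by Lemma \ref{lem:pairs}, so there are at most $2^{N/2+O(n)}(3/4)^{N/20}$ choices for $S\cap O_i$. Since $\frac1{20}\log_2\frac43>0.0207$, the large containers contribute at most
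\[
2^{N/200}\,2^{N/100}\,2^{N/2+O(n)}(3/4)^{N/20}\leq2^{(1/2-c)N}
\]
sets, for large $n$.

Finally, every subset of $O_i\cap K_n$ is sum-free. Two distinct odd classes have $N/4+O(n)$ common points in $K_n$, so only $2^{N/4+O(n)}$ sets are counted more than once in $\sum_i2^{|O_i\cap K_n|}$. This proves (ii).
\end{proof}

\end{document}
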